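\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Extra Dimensions and a Single Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curtright and Fairlie showed that the Euler-Monge equations for $n$ fields in $n$ spatial dimensions hold exactly when certain nonlocal functionals of the fields obey a linear heat equation in $2n$ dimensions. We prove this with one use of Stokes' theorem and one column operation, in place of their cancellations among Nambu brackets of all ranks. The heat operator takes each functional to the integral of a single determinant, whose first column consists of the Euler-Monge equations.
\end{abstract}

When a quantity depends on a parameter $a$ only through a factor $e^{au}$, differentiating it with respect to $a$ multiplies it by $u$. An operator with constant coefficients in one more variable can thus imitate a field-dependent velocity, and a nonlinear transport equation can be traded for a linear one.

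For example, let $\mathbf{u}$ obey the Euler-Monge (E-M) equations $\partial_t\mathbf{u}=(\mathbf{u}\cdot\nabla)\mathbf{u}$, and let a density be carried along with it, $\partial_t\rho=\nabla\cdot(\rho\mathbf{u})$. Then $\Theta=\rho\,e^{\mathbf{a}\cdot\mathbf{u}}$ satisfies $\partial_t\Theta=\nabla\cdot(\mathbf{u}\Theta)=\nabla_{\mathbf{x}}\cdot\nabla_{\mathbf{a}}\Theta$. This observation is Polyakov's \cite{Polyakov}. Curtright and Fairlie \cite{CF} found nonlocal solutions $U_k$ of the same linear equation which need no auxiliary density and reduce to $u_k$ at $\mathbf{a}=\mathbf{0}$. Their main theorem says that the linear equations for the $U_k$ are equivalent to the E-M equations.

In this paper we give a short proof of that theorem. The obstacle is that $U_k$ depends on $\mathbf{a}$ through much more than an exponential. But $\partial U_k/\partial x_j$ is the integral of a Jacobian, and this Jacobian contains the one parameter $a_j$ only in a factor $e^{a_ju_j}$. That is enough, because the linear operator pairs $x_j$ with $a_j$ and with no other parameter.

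The argument sketched in \cite{CF} expands $U_k$ into $2^{n-2}$ terms involving Nambu brackets \cite{Nambu} of all ranks up to $n-1$. It applies the heat operator to each term, by means of a family of bracket identities, and cancels the unwanted pieces between neighboring ranks. Curtright \cite{Curtright} later wrote the kernel of $U_k$ as one $n$-bracket and noted that it becomes a delta function at $\mathbf{a}=\mathbf{0}$. He gave the calculation for $n=2$ and quoted the general result. A sequel \cite{Morphing} adds prescribed forces, chiefly in one dimension. We know of no other proof for general $n$.

The tools used below are old. Our formula for $\partial U_k/\partial x_j$ is the familiar fact that a Jacobian is a divergence (see \cite{Ball}, and \cite{Mawhin} for forms depending on a parameter). The exchange of $\partial/\partial a$ for $u$ is used in \cite{Polyakov,CF}, and is the Laplace transform of the kinetic formulation of conservation laws \cite{Lions}. Truncating the values of a transported field, as we do to control convergence, is standard in transport theory \cite{DiPerna}. What is new here is the way these are combined, and the resulting identity (\ref{main}).

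We keep the notation of \cite{CF}, and its labels ``$k$ in $d$'' for $k$ fields in $d$ dimensions. Thus $\varepsilon(s)=\frac12\,\mathrm{sign}(s)$, so that $\varepsilon'=\delta$, and
\begin{equation*}
\mathcal{M}_n\equiv\frac{\partial}{\partial t}-\sum_{j=1}^n u_j\frac{\partial}{\partial x_j}\;,\qquad
\mathcal{H}_n\equiv\frac{\partial}{\partial t}-\sum_{j=1}^n\frac{\partial^2}{\partial x_j\partial a_j}\;.
\end{equation*}
The fields are smooth for $\mathbf{x}\in\mathbb{R}^n$ and $t$ in an open interval, and tend to zero as $|\mathbf{x}|\to\infty$, locally uniformly in $t$. We call them \emph{rapidly decreasing} if they and all their derivatives do so faster than any power. The quotient $(e^{au}-1)/a$ means $u$ at $a=0$. The two lowest cases from \cite{CF} come first, to show the mechanism. The general proof does not rely on them.

\paragraph{Theorem 1 in 1:}
For $U=(e^{au}-1)/a$, the equations $\mathcal{H}_1U=0$ and $\mathcal{M}_1u=0$ are equivalent.

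\paragraph{Proof of 1 in 1:}
Since $\partial_xU=e^{au}\partial_xu$, we have $\partial_a\partial_xU=u\,\partial_xU$. Hence $\mathcal{H}_1U=\partial_tU-u\,\partial_xU=e^{au}\mathcal{M}_1u$. \ $\blacksquare$

\medskip
With two fields, a Poisson bracket $\{f,g\}_{sr}=\partial_sf\,\partial_rg-\partial_rf\,\partial_sg$ takes the place of $\partial_xU$.

\paragraph{Theorem 2 in 2:}
Let $u,v$ be rapidly decreasing. With the fields evaluated at $(x,r,t)$, put
\begin{equation*}
U=\int dr\,f\,\partial_rg\;,\qquad f=\frac{e^{au}-1}{a}\;,\qquad g=\varepsilon(r-y)\,e^{bv}\;,
\end{equation*}
and define $V$ by exchanging $(x,u,a)$ with $(y,v,b)$. Then $\mathcal{H}_2U=\mathcal{H}_2V=0$ is equivalent to $\mathcal{M}_2u=\mathcal{M}_2v=0$.

\paragraph{Proof of 2 in 2:}
Integration by parts gives $\partial_sU=\int dr\,\{f,g\}_{sr}$ for $s=t,x,y$. Now $\{f,g\}_{xr}=e^{au}\{u,g\}_{xr}$ and $\{f,g\}_{yr}=e^{bv}\delta(r-y)\,\partial_rf$. So $\partial_a$ multiplies the first bracket by $u$, and $\partial_b$ multiplies the second by $v$. Therefore
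\begin{align*}
\mathcal{H}_2U&=\int dr\,\big(\{f,g\}_{tr}-u\{f,g\}_{xr}-v\{f,g\}_{yr}\big)\\
&=e^{au+bv}\mathcal{M}_2u\,\Big|_{r=y}+b\int dr\,\varepsilon(y-r)\,e^{au+bv}\big(\partial_ru\,\mathcal{M}_2v-\partial_rv\,\mathcal{M}_2u\big)\;,
\end{align*}
in agreement with \cite{CF}. This vanishes on E-M solutions and equals $\mathcal{M}_2u$ at $a=b=0$. The same holds for $V$ and $v$. \ $\blacksquare$

\medskip
Any number of fields can be handled in the same way, provided the determinant is left unexpanded.

\paragraph{Theorem {\large n} in {\large n}:}
With the fields evaluated at $(q_1,\dots,q_n,t)$, let
\begin{equation}\label{def}
U_k(\mathbf{x},t,\mathbf{a})\equiv\int dq_1\cdots dq_n\;\delta(q_k-x_k)\,\frac{e^{a_ku_k}-1}{a_k}\,
\det\left(\frac{\partial}{\partial q_j}\Big(\varepsilon(q_i-x_i)\,e^{a_iu_i}\Big)\right)_{i,j\neq k}
\end{equation}
and suppose these integrals converge absolutely.\footnote{The precise meaning is given after (\ref{sum}). Some such proviso is implicit in \cite{CF}, since vanishing of the fields and their derivatives at infinity does not by itself make (\ref{def}) exist.} Then $\mathcal{H}_nU_k=0$ for all $k$ if and only if $\mathcal{M}_nu_i=0$ for all $i$.

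\paragraph{Proof of {\large n} in {\large n}:}
Suppose first that the fields are rapidly decreasing, so that we may differentiate under integrals and drop surface terms, as is done in \cite{CF}. By relabeling, it suffices to study $U_1$. Perform the $q_1$ integration and write $q=(q_2,\dots,q_n)$. The fields are now evaluated at $(x_1,q,t)$, and
\begin{equation}\label{g}
U_1=\int dq\;g_1\,\frac{\partial(g_2,\dots,g_n)}{\partial(q_2,\dots,q_n)}\;,\qquad
g_1=\frac{e^{a_1u_1}-1}{a_1}\;,\qquad g_i=\varepsilon(q_i-x_i)\,e^{a_iu_i}\quad(i\ge2)\;.
\end{equation}
Let $\mathbf{g}$ be the column with entries $g_1,\dots,g_n$. For any column $\mathbf{w}$ put\footnote{Each term below contains exactly one factor $\varepsilon(q_i-x_i)$ or $\delta(q_i-x_i)$ for each $i\ge2$, so singular factors in the same variable are never multiplied. One may also replace $\varepsilon$ by a smooth mollification until (\ref{main}) is reached. This only convolves both sides of (\ref{main}) with the mollifier in $x_2,\dots,x_n$, and the mollifier can then be removed.}
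\begin{equation*}
[\mathbf{w}]\equiv\det\big(\mathbf{w},\,\partial_{q_2}\mathbf{g},\,\dots,\,\partial_{q_n}\mathbf{g}\big)\;.
\end{equation*}

First, let $s$ be any one of $t,x_1,\dots,x_n$. In $(s,q)$ space, the exterior derivative of $g_1\,dg_2\wedge\cdots\wedge dg_n$ is $[\partial_s\mathbf{g}]\,ds\wedge dq_2\wedge\cdots\wedge dq_n$. Stokes' theorem on the slab between two values of $s$ therefore gives
\begin{equation}\label{stokes}
\partial_sU_1=\int dq\,[\partial_s\mathbf{g}]\;.
\end{equation}

Second, $a_j$ occurs in the determinant $[\partial_{x_j}\mathbf{g}]$ only in row $j$. If $j=1$, that row is $e^{a_1u_1}$ times a row of derivatives of $u_1$. If $j\ge2$, the first column has just one nonzero entry, $-\delta(q_j-x_j)\,e^{a_ju_j}$, which lies in row $j$, so its cofactor does not contain $a_j$. In both cases the determinant is $e^{a_ju_j}$ times something independent of $a_j$. Hence
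\begin{equation}\label{eigen}
\partial_{a_j}[\partial_{x_j}\mathbf{g}]=u_j\,[\partial_{x_j}\mathbf{g}]\;.
\end{equation}

Third, (\ref{stokes}) and (\ref{eigen}) give $\mathcal{H}_nU_1=\int dq\,[\partial_t\mathbf{g}-\sum_ju_j\partial_{x_j}\mathbf{g}]$. Subtract $u_j$ times column $j$ from the first column, for $j=2,\dots,n$. The determinant is unchanged, and its first column becomes $D\mathbf{g}$, where
\begin{equation*}
D\equiv\partial_t-u_1\partial_{x_1}-\sum_{j=2}^nu_j\,(\partial_{x_j}+\partial_{q_j})\;.
\end{equation*}
This derivation annihilates every $\varepsilon(q_i-x_i)$, and $Du_i=\mathcal{M}_nu_i$ at the point $(x_1,q,t)$. So by the chain rule
\begin{equation}\label{main}
\mathcal{H}_nU_1=\int dq\;\det
\begin{pmatrix}
e^{a_1u_1}\mathcal{M}_nu_1&\partial_{q_2}g_1&\cdots&\partial_{q_n}g_1\\
a_2\,g_2\,\mathcal{M}_nu_2&\partial_{q_2}g_2&\cdots&\partial_{q_n}g_2\\
\vdots&\vdots&\ddots&\vdots\\
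a_n\,g_n\,\mathcal{M}_nu_n&\partial_{q_2}g_n&\cdots&\partial_{q_n}g_n
\end{pmatrix}.
\end{equation}

If the E-M equations hold, the first column vanishes, and $\mathcal{H}_nU_1=0$. Conversely, at $\mathbf{a}=\mathbf{0}$ the matrix is triangular, with diagonal entries $\mathcal{M}_nu_1,\delta(q_2-x_2),\dots,\delta(q_n-x_n)$. There (\ref{main}) reads $\mathcal{H}_nU_1=\mathcal{M}_nu_1(\mathbf{x},t)$, so $\mathcal{H}_nU_1=0$ implies $\mathcal{M}_nu_1=0$. \ $\blacksquare$

\medskip
This replaces the whole calculation of \cite{CF}. What remains is a point not taken up there, namely that the surface terms are harmless even when the fields decay slowly.

\paragraph{Proof of {\large n} in {\large n} for slowly decaying fields:}
Integrating out the delta functions displays (\ref{g}) as a finite sum of ordinary integrals,
\begin{equation}\label{sum}
U_1=\sum_{S\subseteq\{2,\dots,n\}}\int\prod_{i\in S}\big(dq_i\,a_i\,\varepsilon(q_i-x_i)\big)\;g_1\,e^{a_2u_2+\cdots+a_nu_n}\det(\partial_{q_j}u_i)_{i,j\in S}\;,
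\end{equation}
with $q_i=x_i$ for $i\notin S$. By absolute convergence we mean that the integral of $|u_1\det(\partial_{q_j}u_i)_{i,j\in S}|$ over the $q_i$ with $i\in S$ is a locally integrable function of the other coordinates and $t$, and likewise for each $U_k$. For each $\mathbf{a}$, the heat equation is then read in the sense of distributions in $(\mathbf{x},t)$. This is the classical sense whenever $U_k$ is $C^2$.

Choose smooth $\chi_m$ with $0\le\chi_m\le1$, equal to $0$ on $|v|\le1/m$ and to $1$ on $|v|\ge2/m$. Define $U_1^{(m)}$ by replacing $g_1$ with
\begin{equation*}
g_1^{(m)}=\int_0^{u_1}dv\,\chi_m(v)\,e^{a_1v}\;.
\end{equation*}
Because $u_1\to0$ at infinity, $g_1^{(m)}$ has compact spatial support, locally uniformly in $t$. So the three steps above apply to $U_1^{(m)}$, and the only change in (\ref{main}) is a factor $\chi_m(u_1)$ in the first row. As $m\to\infty$, $g_1^{(m)}$ and $\partial_{a_1}g_1^{(m)}$ tend pointwise to $g_1$ and $\partial_{a_1}g_1$, and both are bounded by $C|u_1|$ for $t$ and $\mathbf{a}$ in compact sets. By dominated convergence in (\ref{sum}), $U_1^{(m)}\to U_1$ and $\nabla_{\mathbf{a}}U_1^{(m)}\to\nabla_{\mathbf{a}}U_1$ locally in $L^1$. Hence $\mathcal{H}_nU_1^{(m)}\to\mathcal{H}_nU_1$ as distributions, for each $\mathbf{a}$.

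If the E-M equations hold, every $\mathcal{H}_nU_1^{(m)}$ vanishes, and so does the limit. Conversely, if $\mathcal{H}_nU_1=0$, then setting $\mathbf{a}=\mathbf{0}$ gives $\chi_m(u_1)\,\mathcal{M}_nu_1\to0$. Thus $\mathcal{M}_nu_1=0$ on the open set where $u_1\neq0$, and by continuity on its closure. Outside that closure $u_1$ vanishes identically, so $\mathcal{M}_nu_1=0$ there too. \ $\blacksquare$

\medskip
The formulas displayed in \cite{CF} for two and three fields are one integration by parts away from (\ref{g}). They are $-\int dq\,g_2\,\partial_{q_2}g_1$ and $-\int dq\,g_2\{g_1,g_3\}_{q_2q_3}$, with their cyclic images. The consequences drawn there also follow at once.

\paragraph{Corollary I of {\large n} in {\large n}:}
At $\mathbf{a}=\mathbf{0}$ only $S=\emptyset$ contributes to (\ref{sum}), so $U_k(\mathbf{x},t,\mathbf{0})=u_k(\mathbf{x},t)$. On E-M solutions $\partial_tU_k=\nabla_{\mathbf{x}}\cdot(\nabla_{\mathbf{a}}U_k)$, so each Taylor coefficient of $U_k$ in $\mathbf{a}$ obeys a conservation law. \ $\blacksquare$

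\medskip
In one dimension, \cite{CF} also allows a velocity $F(u)$. For polynomial $F$ our proof extends this to all dimensions.

\paragraph{Corollary II of {\large n} in {\large n}:}
For rapidly decreasing fields, polynomials $F_1,\dots,F_n$, and the same $U_k$,
\begin{equation*}
\partial_tU_k=\sum_jF_j(\partial_{a_j})\,\partial_{x_j}U_k\ \text{ for all }k
\quad\Longleftrightarrow\quad
\partial_tu_i=\sum_jF_j(u_j)\,\partial_{x_j}u_i\ \text{ for all }i\;.
\end{equation*}
Indeed, (\ref{eigen}) gives $F_j(\partial_{a_j})[\partial_{x_j}\mathbf{g}]=F_j(u_j)[\partial_{x_j}\mathbf{g}]$, and the third step goes through with coefficients $F_j(u_j)$ in $D$. \ $\blacksquare$

\medskip
Like the original theorem, these results concern smooth inviscid flow. The chain rule behind (\ref{main}) fails across shocks. A viscous term would enter the first column of (\ref{main}) directly, but we do not know how to express the result linearly in the $U_k$.

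Within smooth flow, the proof accounts for the cancellations found in \cite{CF}. The Nambu brackets of different ranks are pieces of one determinant, and the terms that cancel between them add up to determinants with two equal columns.

\end{document}
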